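\documentclass[11pt,oneside]{amsart}

\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\st}{\operatorname{st}}
\newcommand{\R}{\mathcal{R}}

\begin{document}

\title{Nearly active sites and finitely labeled generating trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vatter determined which finite sets of forbidden patterns have a finitely labeled generating tree, and showed that his algorithm {\sc FinLabel} finds such a tree whenever there is one. We give a short proof of both statements. It rests on the observation that only boundedly many sites of a permutation can be made active by deleting an entry, even if a different entry is deleted for each site.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

All words in this paper consist of distinct integers. We write $\st(w)$ for the permutation whose entries are in the same relative order as those of the word $w$, and $w-x$ for the word left when the entry $x$ is deleted from $w$. An {\it occurrence\/} of the pattern $\beta$ in $w$ is a subsequence $v$ of $w$ with $\st(v)=\beta$, and $w$ {\it avoids\/} a set $B$ of patterns if no member of $B$ occurs in it. Throughout, $B$ is finite and, when $B$ is nonempty, $m$ is the length of its longest member. We assume that every member of $B$ has length at least two, since otherwise no nonempty permutation avoids $B$.

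A permutation $\pi$ of length $n$ has $n+1$ {\it sites\/}: its two ends and the gaps between consecutive entries. Inserting $n+1$ into a site gives a {\it child\/} of $\pi$, and the site is {\it active\/} if this child avoids $B$. When $B=\{132,3241\}$, for instance, the active sites of $213$ are its two ends. The child relation makes the nonempty $B$-avoiding permutations into a tree $T(B)$ rooted at $1$, the {\it pattern-avoidance tree\/}. We write $T(B;\pi)$ for the subtree formed by $\pi$ and its descendants.

A {\it generating tree\/} is a labeled rooted tree specified by the label of its root and by one {\it succession rule\/} for each label, which lists the labels of the children of any node bearing it. The method goes back to Chung, Graham, Hoggatt, and Kleiman~\cite{cghk}. It is most convenient when finitely many labels suffice to describe $T(B)$ up to isomorphism, because the rules then yield a rational generating function.

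Kremer and Shiu~\cite{ks} proved that $T(B)$ has bounded degrees precisely when
\begin{equation}\label{cond}\tag{$*$}
\begin{array}{l}
\mbox{some member of $B$ is a child of an increasing permutation, and}\\
\mbox{some member of $B$ is a child of a decreasing permutation.}
\end{array}
\end{equation}
Vatter~\cite{finlabel} then proved that \eqref{cond} also characterizes the finite sets $B$ for which finitely many labels suffice, and that under \eqref{cond} a specific algorithm finds the rules. That is the theorem we reprove, as Theorem~\ref{main}. Later, Albert, Linton, and Ru\v{s}kuc~\cite{alr} obtained rationality under weaker hypotheses by means of the insertion encoding, and Vatter~\cite{insenc} gave a short algorithmic proof of their result.\footnote{The theorem of~\cite{finlabel} is quoted in~\cite{insenc} but not reproved there. For work on trees that need infinitely many labels, see Mansour, Rastegar, and Shattuck~\cite{mrs}.}

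We keep the strategy of~\cite{finlabel,insenc}. An entry whose deletion changes the subtree has a short witness to that fact, each witness serves only a few entries, and so it is enough to bound the number of witnesses. For the insertion encoding this bound is immediate, because the places where insertions may occur are specified in advance. For generating trees it is the main difficulty, because deleting an entry can activate new sites, and different entries can activate different sites. The proof in~\cite{finlabel} deals with this by inductively constructing a large set of pairwise nonadjacent entries, each removable after the others are deleted, and then passing the witnesses through a composition of commuting reinsertion maps. Our contribution is Lemma~\ref{nearly}, which replaces both steps, as well as the appeal to Kremer and Shiu, by one application of the following theorem. It is the only result we use without proof.

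\begin{theorem}[Erd\H{o}s and Szekeres~\cite{es}]\label{es}
Any sequence of $k^2+1$ distinct numbers has a monotone subsequence of length $k+1$.
\end{theorem}

Sections~\ref{sec-entries} and~\ref{sec-alg} recall Vatter's reducibility test and algorithm, with proofs. The new argument is in Section~\ref{sec-proof}.

\section{GT-reducible entries \& witnesses}\label{sec-entries}

Let $\pi$ be a $B$-avoiding permutation of length $n\ge 2$. Following~\cite{finlabel}, an entry $x$ of $\pi$ is {\it removable\/} if at least one of the two sites next to it is inactive, and it is {\it GT-reducible\/} if in addition
$$
T(B;\pi)\cong T(B;\st(\pi-x)).
$$
The permutation $1$ is considered to have no GT-reducible entry.

An {\it extension of height $r$\/} of $\pi$, or of $\pi-x$, is a word obtained from it by inserting the {\it new entries\/} $n+1,\dots,n+r$ anywhere. The nodes at height $r$ in $T(B;\pi)$ are the $B$-avoiding extensions of $\pi$ of height $r$. After applying $\st$, the same holds for $T(B;\st(\pi-x))$ and $\pi-x$. Note that each new entry of an extension of $\pi$ lies in one of the sites of $\pi$.

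For each removable entry $x$, fix an inactive site $s(x)$ next to it. A {\it witness\/} for $x$ is an extension $\sigma$ of $\pi$, with no new entry in $s(x)$, such that $\sigma-x$ avoids $B$ but $\sigma$ does not. Thus {\it every occurrence in $\sigma$ of a member of $B$ uses $x$.}

For example, let $B=\{132,3241\}$ and $\pi=213$, so that $s(3)$ is the site between $1$ and $3$. Then $2413$ is a witness for $3$, since $243$ is an occurrence of $132$ while $241$ avoids $B$. The new entry of this witness lies in an inactive site of $\pi$, which is the difficulty described in the introduction.

The next result and its proof are essentially those of~\cite[Propositions 3 and 5]{finlabel}; the word ``witness'' is borrowed from~\cite{insenc}.

\begin{proposition}\label{test}
For a removable entry $x$ of $\pi$, the following are equivalent:
\begin{enumerate}
\item[(a)] $x$ is GT-reducible;
\item[(b)] $T(B;\pi)$ and $T(B;\st(\pi-x))$ have equally many nodes at each of the heights $1,\dots,m-1$;
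\item[(c)] $x$ has no witness of height at most $m-1$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $E$ be the set of extensions of $\pi$ with no new entry in $s(x)$. As $s(x)$ is inactive, $E$ includes every node of $T(B;\pi)$. Deleting $x$ is a bijection from $E$ to the set of all extensions of $\pi-x$, because there is exactly one way to put $x$ back that leaves $s(x)$ empty. This bijection preserves heights and the child relation, and the members of $E$ whose images avoid $B$ are the nodes of $T(B;\pi)$ together with the witnesses for $x$. Hence the numbers of nodes at height $r$ in our two trees differ by the number of witnesses of height $r$, and if $x$ has no witness then deleting $x$ is an isomorphism between the trees.

Clearly (a) implies (b). Since $\pi$ avoids $B$, no witness has height $0$, so (b) implies (c). If (a) fails then $x$ has a witness $\sigma$. Choose an occurrence in $\sigma$ of a member of $B$. It uses $x$, so it has at most $m-1$ new entries. Deleting all the other new entries of $\sigma$ and applying $\st$ leaves a witness for $x$ of height at most $m-1$, so (c) fails.
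\end{proof}

\section{The algorithm}\label{sec-alg}

Vatter's algorithm {\sc FinLabel}~\cite[Section 3]{finlabel}, which specializes one of Zeilberger~\cite{z}, labels nodes by permutations and gives the root the label $(1)$. It keeps a set $P$ of pending permutations, initially $\{1\}$, and a set $\R$ of rules, initially empty. As long as $P$ is nonempty, it takes a shortest permutation $\pi$ out of $P$, tests the removable entries of $\pi$ by Proposition~\ref{test}(b), and does one of two things.
\begin{enumerate}
\item[(1)] If $\pi$ has no GT-reducible entry, its children $\sigma_1,\dots,\sigma_t$ in $T(B)$ are put into $P$, and the rule $(\pi)\leadsto(\sigma_1)\cdots(\sigma_t)$ is put into $\R$.
\item[(2)] If $\pi$ has a GT-reducible entry $x$, then $(\pi)$ is replaced throughout $\R$ by the label that the rules found so far give to the node $\st(\pi-x)$.
\end{enumerate}

To check that the output is correct, observe that two properties hold after every step. First, each label in use either is pending or has a rule. Second, in each rule $(\tau)\leadsto(\tau_1)\cdots(\tau_t)$ the labels on the right correspond to the children $\sigma_1,\dots,\sigma_t$ of $\tau$ in $T(B)$, with
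$$
T(B;\tau_i)\cong T(B;\sigma_i)\quad\mbox{and}\quad|\tau_i|\le|\sigma_i|.
$$
Step (1) plainly preserves these properties. In step (2), nothing shorter than $\pi$ is pending, so we can follow the rules and these isomorphisms from the root down to $\st(\pi-x)$. We arrive at a label $(\tau)$ that has a rule and satisfies $|\tau|<|\pi|$ and $T(B;\tau)\cong T(B;\st(\pi-x))\cong T(B;\pi)$. Thus step (2) can be carried out, and it too preserves both properties.

If $P$ becomes empty then every label has a rule, and the second property shows, level by level, that the finitely many rules in $\R$ generate a tree isomorphic to $T(B)$.

\section{Proof of the main result}\label{sec-proof}

Let $\pi$ be a $B$-avoiding permutation of length $n\ge 1$. Call a site of $\pi$ {\it nearly active\/} if, after $n+1$ is inserted there, some one entry of $\pi$ can be deleted to leave a $B$-avoiding word. The deleted entry may depend on the site, and every active site is nearly active. With $B=\{132,3241\}$, for example, the active sites of $12\cdots n$ are the first and the last, while its nearly active sites are the first two and the last two.

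We bound the number of nearly active sites by the argument used for active sites in~\cite[Theorem 2]{finlabel}, but with an entry to spare on each side.

\begin{lemma}\label{nearly}
If $B$ satisfies \eqref{cond}, then $\pi$ has at most $m^2+1$ nearly active sites.
\end{lemma}
\begin{proof}
Otherwise at least $m^2+1$ entries of $\pi$ are immediately followed by a nearly active site, and by Theorem~\ref{es} these include a monotone subsequence $a_1,\dots,a_{m+1}$. By \eqref{cond}, some $\beta\in B$ is a child of a permutation that is monotone in the same direction. Say $\beta$ has $i$ entries before its maximum and $j$ after it, so that $i+j\le m-1$. Insert $n+1$ immediately after $a_{i+1}$. It has $i+1$ of the $a$'s on its left and $m-i\ge j+1$ on its right. Whichever entry of $\pi$ we delete, at least $i$ of them remain on the left and $j$ on the right, and together with $n+1$ these give an occurrence of $\beta$. So the site after $a_{i+1}$ is not nearly active, a contradiction.
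\end{proof}

\begin{theorem}[Vatter~\cite{finlabel}]\label{main}
For a finite set $B$ of patterns, the following are equivalent:
\begin{enumerate}
\item[(i)] $B$ satisfies \eqref{cond};
\item[(ii)] all but finitely many $B$-avoiding permutations have a GT-reducible entry;
\item[(iii)] the algorithm of Section~\ref{sec-alg} halts, and returns a finitely labeled generating tree isomorphic to $T(B)$;
\item[(iv)] some finitely labeled generating tree is isomorphic to $T(B)$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(ii). Let $\pi$ be a $B$-avoiding permutation of length $n\ge 2$. We bound, independently of $n$, the number of its entries that are not GT-reducible. An entry that is not removable is immediately followed by an active site, so by Lemma~\ref{nearly} there are at most $m^2+1$ of these. Each of the others has a witness of height between $1$ and $m-1$, by Proposition~\ref{test}.

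If $\sigma$ is a witness for any entry $x$, then {\it every new entry of $\sigma$ lies in a nearly active site of $\pi$.} Indeed, that new entry and the entries of $\pi-x$ form a subsequence of $\sigma-x$, which avoids $B$. Now build $\sigma$ by inserting its new entries in increasing order. By Lemma~\ref{nearly} there are at most $m^2+1$ places for the first, and each insertion creates one more place. Setting $M=m^2+m$, we see that for each $r\le m-1$ there are at most $M^r$ witnesses of height $r$, for all the entries of $\pi$ combined.

A single $\sigma$ is a witness for at most $m-1$ entries, because any one occurrence in $\sigma$ of a member of $B$ uses all of these entries and also a new entry. Therefore at most
\begin{equation}\label{bound}
(m^2+1)+(m-1)\left(M+M^2+\cdots+M^{m-1}\right)
\end{equation}
entries of $\pi$ fail to be GT-reducible, and (ii) follows.

(ii)$\Rightarrow$(iii). A permutation other than $1$ enters $P$ only when step (1) is applied to its parent. So it enters at most once, and only if its parent has no GT-reducible entry. By (ii) the algorithm therefore halts, and its output is correct by Section~\ref{sec-alg}.

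(iii)$\Rightarrow$(iv). This is trivial.

(iv)$\Rightarrow$(i). The label of a node determines how many children it has, so $T(B)$ has bounded degrees. Every pattern of length at least two that occurs in a child of $12\cdots n$ is itself a child of an increasing permutation. If $B$ had no such member, then for every $n$ all $n+1$ children of $12\cdots n$ would lie in $T(B)$, which is impossible. The same argument applies to $n\cdots 21$.
\end{proof}

\section{Conclusion}\label{sec-conclusion}

The proof gives a little more than was stated. The quantity \eqref{bound} is less than $\left(1+(m-1)^2\right)M^{m-1}\le M^m$. So under \eqref{cond}, fewer than $(m^2+m)^m$ entries of any $B$-avoiding permutation fail to be GT-reducible, and every label in the tree returned by {\sc FinLabel} is a permutation of length less than $(m^2+m)^m$. We have made no attempt to optimize this bound. Also, the last implication used only that $T(B)$ has bounded degrees, so together with Lemma~\ref{nearly} it recovers the theorem of Kremer and Shiu for finite $B$.

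The finiteness of $B$ is what bounds the height of a witness and the number of entries it can serve. This hypothesis cannot be dropped from Theorem~\ref{main}, as is shown in~\cite[Section 4]{finlabel}.

\end{document}
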